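# The coreset density estimation rate by first and second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner, Liu and Rigollet proved that the minimax risk of estimating a $\beta$-Hölder density from $m$ points selected out of $n$ is of order $n^{-\beta/(2\beta+d)}+(m\log n)^{-\beta/d}$. We give a short, self-contained proof that covers every $1\le m\le n$. The coreset lower bound is a union bound and needs no information theory. For the upper bound, the estimator reads one modular checksum of the selected points, and Chebyshev's inequality shows that every checksum is available with high probability. We also shorten the proof of their theorem on Carathéodory coresets and remove its factor $n^\varepsilon$.

## 1. The theorem and what is new

### Setting

Fix $\beta,L>0$ and $d\ge1$. Let $Q=[0,1]^d$, let $r$ be the largest integer strictly below $\beta$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^d)$. Let $\Omega$ be either $\mathbb R^d$ or $Q$. For $f$ that is $r$ times differentiable on $\Omega$, put
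$$
[f]=\max_{|s|=r}\ \sup_{x\ne y\in\Omega}\frac{|D^sf(x)-D^sf(y)|}{|x-y|^{\beta-r}} .
$$
Let $\mathcal F$ be the set of probability densities that vanish outside $Q$ and satisfy $[f]\le L$. The definition in [1] takes $\Omega=\mathbb R^d$, while the lower bound there perturbs the uniform density, which requires $\Omega=Q$. We treat both conventions at once.

We assume that **some $f_0\in\mathcal F$ has $[f_0]<L$**. For $\Omega=Q$ this holds for every $L>0$. For $\Omega=\mathbb R^d$ it says that $L$ exceeds the threshold below which $\mathcal F$ is empty. This condition is implicit in [1] and cannot be dropped. For example, when $d=\beta=1$ every member satisfies $f(x)\le L\min(x,1-x)$ on $Q$, so $\mathcal F$ is empty for $L<4$ and is a single function for $L=4$.

Let $X_1,\dots,X_n$ be i.i.d. with density $f\in\mathcal F$. A *coreset estimator of size $m$* consists of

- a rule, possibly randomized, that sees the sample and selects $S\subseteq\{1,\dots,n\}$ with $|S|=m$;
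- a symmetric measurable map $\hat f:(\mathbb R^d)^m\to L^2(\mathbb R^d)$, which is applied to $X_S=(X_i)_{i\in S}$.

Let $\psi_{n,m}$ be the infimum of $\sup_{f\in\mathcal F}\mathbb E_f\|\hat f[X_S]-f\|$ over these estimators. Positive constants $c,C$, and those implied by $\asymp$, depend only on $\beta,d,L$.

**Theorem 1.** *For all $n\ge2$ and $1\le m\le n$,*
$$
\psi_{n,m}\asymp n^{-\beta/(2\beta+d)}+(m\log n)^{-\beta/d}.
$$

### Previous work

This is the main theorem of Turner, Liu and Rigollet [1, Theorem 1], stated there for $m=o(n)$. I know of no proof other than theirs.

Their lower bound uses a Varshamov–Gilbert packing, a reduction to testing, Fano's inequality, data processing, a variational bound on mutual information, and a lemma on the differential entropy of $X_S$. The term $n^{-\beta/(2\beta+d)}$ is quoted from classical theory.

Their upper bound encodes an element of a net in the coreset. It uses an occupancy lemma for about $n/\log n$ interleaved bins, a dictionary from $m$-sets of bins to the net, a representative of each bin, and a failure signal made of two points in one bin. The code needs $m$ to be at most the number of bins, so it also relies on a reduction to small $m$, which is stated without proof.

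### What is new

1. **Lower bound.** A union bound over subsets appears inside the entropy lemma of [1]. We apply it directly to the event that the estimator succeeds. The packing, the testing problem and all the information theory then drop out. One application of Cauchy–Schwarz to the same event proves the classical term.
2. **Upper bound.** We replace the code by the formula $\hat f[y_1,\dots,y_m]=g_{\theta(y_1)+\dots+\theta(y_m)}$, where the $g_a$ list a net and the sum is modular. There is no occupancy lemma, dictionary of subsets, choice of representatives or failure signal. One construction handles all $1\le m\le n/2$, and larger $m$ is trivial.
3. **Kernel estimators.** Section 5, which is independent of Theorem 1, proves [1, Theorem 2] by Poisson summation. It reduces the coreset size from $O(n^{d/(2\beta+d)+\varepsilon})$ to $O(n^{d/(2\beta+d)})$.

The individual tools are not new. Encoding a net element and labelling points by interleaved bins are ideas from [1]. The second moment argument for subset sums goes back to Erdős and Rényi [2]; see also [3]. Small-ball probabilities replace packings in [4, 5], and changes of measure replace Fano's inequality in [5, 6].

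A related problem, selecting a subset with a prescribed real mean, is studied in [7, 8]. Correlations between overlapping subsets restrict the second moment analysis of [8] to $m=o(n^{1/3})$. Modular sums of uniform labels are pairwise independent, so no such restriction arises here.

## 2. Textbook facts

The following facts do not involve coresets, and versions of all four are used in [1]. For completeness they are proved in the appendix.

**(F1) Regularity.** The functions in $\mathcal F$ are bounded by a constant $B\ge1$ and are uniformly equicontinuous on $Q$.

**(F2) Nets** (Kolmogorov–Tikhomirov [9]). For each integer $M\ge2$ there is a list of $M$ members of $\mathcal F$ such that every $f\in\mathcal F$ is within $L^2$ distance $C(\log M)^{-\beta/d}$ of one of them.

**(F3) Estimation from the full sample.** There is a symmetric estimator $\tilde f_n$ with $\mathbb E_f\|\tilde f_n-f\|\le Cn^{-\beta/(2\beta+d)}$ for all $f\in\mathcal F$.

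**(F4) Bumps.** Let $k$ be the $d$-th power of a positive integer. There are functions $\phi_1,\dots,\phi_k$ with disjoint supports in $\{f_0\ge1/2\}$, and a number $\rho$ with $ck^{-\beta/d}\le\rho\le k^{-\beta/d}$, such that $\|\phi_j\|^2=\rho^2/k$ and
$$
f_\sigma:=f_0+\sum_{j=1}^k\sigma_j\phi_j\in\mathcal F\qquad\text{for all }\sigma\in\{-1,1\}^k .
$$

Put
$$
p=\frac d{2\beta+d}<1,\qquad \kappa=\min(m\log n,\ n^p)\ge\log 2 .
$$
Theorem 1 says that $\psi_{n,m}\asymp\kappa^{-\beta/d}$.

## 3. The lower bound

Take the bumps of (F4), with $k$ to be chosen, and let $\sigma$ be uniformly random. Every fixed $g\in L^2$ satisfies
$$
\mathbb P_\sigma\big(\|g-f_\sigma\|\le\rho/2\big)\le e^{-k/8}. \tag{1}
$$
Indeed, the $k$ events $\{\sigma_j\langle g-f_0,\phi_j\rangle\le0\}$ are independent, and each has probability at least $1/2$. When the $j$-th occurs, expanding the square shows that the support of $\phi_j$ contributes at least $\rho^2/k$ to $\|g-f_\sigma\|^2$. So the event in (1) requires that at most $k/4$ of them occur, and Hoeffding's inequality gives (1).

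Fix a coreset estimator. Draw $\sigma$, then the sample from $f_\sigma$, then $S$. Let
$$
G=\big\{\|\hat f[X_S]-f_\sigma\|\le\rho/2\big\}.
$$

**Few subsets.** Given $\sigma$, each fixed $m$-element subsample has density at most $B^m$ on $Q^m$. A union bound over the subsamples, Fubini's theorem and (1) give
$$
\mathbb P(G)\le\binom nm B^m\int_{Q^m}\mathbb P_\sigma\big(\|\hat f[y]-f_\sigma\|\le\rho/2\big)\,dy\le(Bn)^m e^{-k/8}. \tag{2}
$$

**Few samples.** Let $\mathbb P_0$ describe the same experiment with the sample drawn from $f_0$, independently of $\sigma$. Then $\mathbb P_0(G)\le e^{-k/8}$ by (1). The likelihood ratio $W=\prod_i f_\sigma(X_i)/f_0(X_i)$ satisfies
$$
\mathbb E_0[W^2\mid\sigma]=\Big(1+\int_{\{f_0\ge1/2\}}\frac{(f_\sigma-f_0)^2}{f_0}\Big)^n\le e^{2n\rho^2}.
$$
By Cauchy–Schwarz,
$$
\mathbb P(G)=\mathbb E_0[W\mathbf 1_G]\le e^{n\rho^2-k/16}. \tag{3}
$$

Suppose $k\ge\kappa$, and put $A=1+\log_2B$. If $\kappa=m\log n$, then $(Bn)^m\le e^{A\kappa}$ and we use (2). If $\kappa=n^p$, then $n\rho^2\le n\kappa^{-2\beta/d}=\kappa$ and we use (3). Either way, $\mathbb P(G)\le e^{A\kappa-k/16}$.

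Let $k$ be the least $d$-th power with $k\ge16(A+1)\kappa$. Then $k\le C\kappa$ and $\mathbb P(G)\le e^{-\kappa}\le1/2$. Therefore
$$
\sup_{f\in\mathcal F}\mathbb E_f\|\hat f[X_S]-f\|\ \ge\ \frac\rho2\,\mathbb P(G^c)\ \ge\ c\kappa^{-\beta/d}. \qquad\blacksquare
$$

## 4. The upper bound

If $m>n/2$, keep the first $m$ points and apply $\tilde f_m$. So assume $m\le n/2$. Put
$$
N=\binom nm,\qquad M=\lceil N^{1/3}\rceil\ge2,
$$
and index the net of (F2) as $(g_a)_{a\in\mathbb Z/M\mathbb Z}$.

**The estimator.** By (F1), we can divide $Q$ into $J^d$ equal cubes on each of which every $f\in\mathcal F$ varies by at most $1/n$. Give a point $x$ with first coordinate $x_1$ the label $\theta(x)=\lfloor JMx_1\rfloor \bmod M$, and define
$$
\hat f[y_1,\dots,y_m]=g_{\theta(y_1)+\dots+\theta(y_m)} .
$$
This map is symmetric. Let $S$ be the lexicographically first $m$-set that minimizes $\|\hat f[X_S]-\tilde f_n\|$.

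**Every checksum is available.** Let $E$ be the event that the $N$ sums $\Sigma_I=\sum_{i\in I}\theta(X_i)$, $|I|=m$, take all $M$ values.

Suppose first that the labels are independent and exactly uniform. Two distinct $m$-sets $I,I'$ have an index $i\in I\setminus I'$. Given all labels except the $i$-th, $\Sigma_{I'}$ is fixed and $\Sigma_I$ is uniform. So the sums are uniform and pairwise independent.

The number of sums equal to a given residue therefore has mean $N/M$ and variance at most $N/M$. By Chebyshev's inequality it is zero with probability at most $M/N$. Hence $E$ fails with probability at most $M^2/N\le8/M$.

Now consider the actual labels. Each label occupies a fraction $1/M$ of each small cube, and on that cube $f$ exceeds its average by at most $1/n$. So each label has probability at most $(1+1/n)/M$, and each vector of $n$ labels has probability at most $eM^{-n}$. Thus
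$$
\mathbb P_f(E^c)\le 8e/M .
$$

**The risk.** On $E$, the output is a net element nearest to $\tilde f_n$, so its distance from $f$ is at most $2\|\tilde f_n-f\|+\min_a\|g_a-f\|$. Off $E$, the output still lies in $\mathcal F$, so its distance from $f$ is at most $B$. By (F2) and (F3),
$$
\mathbb E_f\|\hat f[X_S]-f\|\le Cn^{-\beta/(2\beta+d)}+C(\log M)^{-\beta/d}+8eB/M .
$$
The last term is at most a constant times the middle one. Finally,
$$
3\log M\ge\log\binom nm\ge m\log\frac nm\ge c\kappa,
$$
because $m\log(n/m)$ is at least $(1-p)\,m\log n$ when $m\le n^p$, and at least $n^p\log2$ otherwise. The risk is therefore at most $C\kappa^{-\beta/d}$. This completes the proof of Theorem 1. $\blacksquare$

## 5. Carathéodory coresets without the factor $n^\varepsilon$

In this section $\Omega=\mathbb R^d$, and $\widehat u(\omega)=\int u(x)e^{-i\langle\omega,x\rangle}dx$ denotes the Fourier transform. Fix a real even Schwartz function $K$ such that $\widehat K=1$ near $0$ and $\widehat K=0$ outside $[-2,2]^d$. The kernel $k_s$ of [1] is of this kind. Constants may now depend on $K$. Put $h=n^{-1/(2\beta+d)}$ and $K_h(x)=h^{-d}K(x/h)$, and let $\nu_n$ be the empirical measure.

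We use the construction of [1]. Given $T>0$, Carathéodory's theorem provides a probability measure $\nu$, supported on at most $2(1+4T/\pi)^d+1$ sample points, such that
$$
\widehat\nu(\omega)=\widehat{\nu_n}(\omega)\qquad\text{for all }\omega\in\tfrac\pi2\mathbb Z^d\text{ with }|\omega|_\infty\le T. \tag{4}
$$

**Theorem 2.** *If $T\ge2/h$, then $\sup_{f\in\mathcal F}\mathbb E_f\|K_h*\nu-f\|\le Cn^{-\beta/(2\beta+d)}$. The choice $T=2/h$ uses at most $Cn^{d/(2\beta+d)}$ points.*

Theorem 2 of [1] is the case where $T$ is of order $n^{\varepsilon/d}/h$ with $\varepsilon>0$.

*Proof.* Let $u=K_h*(\nu-\nu_n)$. Its Fourier transform vanishes on the whole lattice $\frac\pi2\mathbb Z^d$. For $|\omega|_\infty\le T$ this follows from (4), and otherwise $\widehat K(h\omega)=0$. By Poisson summation,
$$
u(x)=-\sum_{z\in\mathbb Z^d\setminus\{0\}}u(x+4z). \tag{5}
$$
Since $K$ is Schwartz, $|K_h(v)|\le Ch^\beta|v|_\infty^{-d-\beta}$. Both measures are supported in $Q$, so
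$$
|u(x)|\le Ch^\beta|x|_\infty^{-d-\beta}\qquad\text{for }|x|_\infty\ge2 .
$$
If $|x|_\infty<2$ and $z\ne0$, then $|x+4z|_\infty\ge2|z|_\infty$, so (5) gives $|u(x)|\le Ch^\beta$. Hence $\|u\|\le Ch^\beta$ for every sample.

What remains is the classical bound for the full kernel estimator $K_h*\nu_n$. Its integrated variance is at most $\|K\|^2/(nh^d)=\|K\|^2h^{2\beta}$. For the bias, let $q_x$ be the degree-$r$ Taylor polynomial of $f$ at $x$. The kernel has integral $1$ and all its higher moments vanish, so
$$
(K_h*f-f)(x)=\int K(v)\,(f-q_x)(x-hv)\,dv .
$$
The remainder $(f-q_x)(x-hv)$ is at most $C|hv|^\beta$ in absolute value, and it vanishes for $x\notin Q\cup(Q+hv)$. Minkowski's inequality gives $\|K_h*f-f\|\le Ch^\beta$. The triangle inequality finishes the proof. $\blacksquare$

## Appendix: proofs of the textbook facts

These arguments are standard; compare [9, 10]. Let $q_x$ be the degree-$r$ Taylor polynomial of $f\in\mathcal F$ at $x$. Taylor's theorem gives
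$$
|f(y)-q_x(y)|\le C|y-x|^\beta\qquad(x,y\in\Omega). \tag{6}
$$
Let $V_j$ be the space of functions on $Q$ that are polynomials of degree at most $r$ on each dyadic cube of side $2^{-j}$. Let $\Pi_j$ be the orthogonal projection onto $V_j$, with $\Pi_{-1}=0$. For $j\ge0$ we have $\dim V_j\le C2^{jd}$, and (6) gives $\|f-\Pi_jf\|\le C2^{-j\beta}$.

**(F1).** For $x\in Q$, (6) gives $\int_Q|q_x|\le C$. All norms on polynomials of degree at most $r$ are equivalent, so $q_x$ and its gradient are bounded by $C$ on $Q$. Since $q_x(x)=f(x)$, we get $f\le C$ and $|f(y)-f(x)|\le C|y-x|+C|y-x|^\beta$ on $Q$.

**(F2).** Fix $l\ge0$ and write $\Pi_lf=\sum_{j=0}^l(\Pi_j-\Pi_{j-1})f$. The $j$-th term lies in the ball of radius $C2^{-j\beta}$ about $0$ in $V_j$. By comparing volumes, a ball of radius $R$ in dimension $D$ has a $\delta$-net of size at most $(1+2R/\delta)^D$. Use $\delta=2^{j-l}2^{-l\beta}$ at level $j$.

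The sums of one net point from each level cover $\mathcal F$ with radius $C2^{-l\beta}$. The logarithm of their number is at most
$$
C\sum_{j=0}^l2^{jd}(1+l-j)\le C_12^{ld}.
$$
Doubling the radius lets us take the centres in $\mathcal F$. Choose the largest $l$ with $C_12^{ld}\le\log M$, and repeat centres to obtain a list of length $M$. If there is no such $l$, then $M$ is bounded and one centre suffices by (F1).

**(F3).** Let $\tilde f_n=\sum_w\big(\frac1n\sum_iw(X_i)\big)w$, where $w$ runs over an orthonormal basis of $V_j$. Its mean is $\Pi_jf$, and each coefficient has variance at most $B/n$. So
$$
\mathbb E_f\|\tilde f_n-f\|^2\le C2^{-2j\beta}+C2^{jd}/n .
$$
Take $2^j\asymp n^{1/(2\beta+d)}$.

**(F4).** The density $f_0$ is continuous on $Q$, so $f_0\ge1/2$ on some subcube, of side $b\le1$. Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ with $\int\phi=0$. Scale it so that $|\phi|\le1/2$ and its Hölder seminorm on $\mathbb R^d$ is at most $(L-[f_0])/2$.

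Divide the subcube into $k$ cubes of side $t=bk^{-1/d}$ with lower corners $z_j$, and put $\phi_j(x)=t^\beta\phi((x-z_j)/t)$. This rescaling preserves the seminorm on $\mathbb R^d$. Any two points meet at most two of the supports, so $[\sum_j\sigma_j\phi_j]\le L-[f_0]$. Also $f_\sigma\ge0$ and $\int f_\sigma=1$, so $f_\sigma\in\mathcal F$. Finally,
$$
\rho=\sqrt k\,\|\phi_j\|=b^{\beta+d/2}\|\phi\|\,k^{-\beta/d},
$$
which lies in the required range.

## References

1. P. Turner, J. Liu and P. Rigollet, *A statistical perspective on coreset density estimation*, AISTATS 2021, PMLR 130, 2512–2520; arXiv:2011.04907.
2. P. Erdős and A. Rényi, *Probabilistic methods in group theory*, J. Analyse Math. 14 (1965), 127–138.
3. R. Impagliazzo and M. Naor, *Efficient cryptographic schemes provably as secure as subset sum*, J. Cryptology 9 (1996), 199–216.
4. J. C. Duchi and M. J. Wainwright, *Distance-based and continuum Fano inequalities with applications to statistical estimation*, arXiv:1311.2669.
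5. X. Chen, A. Guntuboyina and Y. Zhang, *On Bayes risk lower bounds*, J. Mach. Learn. Res. 17 (2016), 1–58.
6. R. Venkataramanan and O. Johnson, *A strong converse bound for multiple hypothesis testing, with applications to high-dimensional estimation*, arXiv:1706.04410.
7. Y. Ma, R. Nowak, P. Rigollet, X. Zhang and X. Zhu, *Teacher improves learning by selecting a training subset*, AISTATS 2018.
8. D. Barak-Pelleg and D. Berend, *Power and limits of subset selection in statistical estimation*, arXiv:2607.03391.
9. A. N. Kolmogorov and V. M. Tikhomirov, *ε-entropy and ε-capacity of sets in function spaces*, Uspekhi Mat. Nauk 14:2 (1959), 3–86.
10. A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
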